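\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{paralist}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\link}{\operatorname{link}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\title{Constructible Balls Need Not Be Collapsible}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Benedetti proved that every constructible ball becomes collapsible after one barycentric subdivision. We strengthen this theorem, and we show by a pigeonhole bound for critical cells that the subdivision cannot be omitted. Our results, all about simplicial balls, are the following.
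\begin{compactenum}[\rm (1)]
\item For every $d\ge4$, some constructible $d$-ball is not collapsible.

(This settles Hachimori's problem, and Benedetti's question whether endo-collapsible balls are collapsible.)
\item On suitable constructible $d$-balls with $N$ facets, $d \ge 4$, every discrete Morse function has $\Omega(N)$ critical cells in each dimension from $1$ to $\lfloor d/2\rfloor$.

(The order of growth is optimal.)
\item The first barycentric subdivision of a constructible ball is non-evasive, and the second is shellable.

(For $d\ge4$, neither number of subdivisions can be lowered.)
\item Two collapsible $3$-balls glued along a disk may form a non-collapsible ball.

(This answers another question of Benedetti.)
\end{compactenum}
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

There are three classical ways to certify that a triangulated manifold is a ball. A \emph{shelling} builds it one facet at a time. A \emph{construction} builds it recursively from two halves, whose intersection is built in the same way. A \emph{collapse}, in the sense of Whitehead \cite{Whitehead}, reduces it to a point by removing free faces. In Forman's language \cite{Forman}, a collapse is a discrete Morse function with a single critical cell. Shellable balls are both constructible and collapsible. Hachimori \cite{Hthesis} asked whether constructibility alone implies collapsibility.

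The known results all pointed towards a positive answer. Benedetti and Ziegler \cite{BZ} proved it for $3$-balls, and showed that every constructible $d$-ball collapses onto a $(d-2)$-complex. Benedetti \cite[Main Theorem~2]{Ben} then proved two facts in all dimensions. A constructible ball is \emph{endo-collapsible}, which means that once a facet is removed it collapses onto its boundary. Moreover, its barycentric subdivision is collapsible. He asked whether there is any endo-collapsible ball that is not collapsible.

The usual obstruction to collapsing a ball, going back to Bing \cite{Bing}, is a complicated knot with few edges. This is also how Chari's problem \cite{Chari} was solved in \cite{Ben}, by spheres on which every discrete Morse function has many critical cells. But such knots obstruct constructibility too. We use a different obstruction.

\begin{mainthm}[Theorem \ref{thm:main}]\label{mt:1}
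For every $d\ge4$ there is a simplicial $d$-ball that is constructible, hence endo-collapsible, but not collapsible.
\end{mainthm}

So constructible $d$-balls are always collapsible if and only if $d\le3$. The failure can be as large as the size of the ball allows, up to a constant factor.

\begin{mainthm}[Theorem \ref{thm:linear}]\label{mt:2}
For every $d\ge4$ there is a constant $M_d$ with the following property. For every $N\ge1$ there is a constructible $d$-ball with $N$ facets on which every discrete Morse function has at least $\lfloor N/M_d\rfloor$ critical $i$-cells, for each $i=1,\dots,\lfloor d/2\rfloor$.
\end{mainthm}

For $d=4$ this range of $i$ is best possible. For $d\ge5$ we do not decide the dimensions $\lfloor d/2\rfloor<i\le d-2$; see Remark~\ref{rem:open}.

Here is the idea for $d=4$. Suppose $Z$ is a non-empty set of edges, and no triangle has exactly one edge in $Z$. Then in any collapse, the last edge of $Z$ to disappear is removed together with one of its endpoints. Each vertex is removed only once, so $k$ disjoint sets of this kind on fewer than $k$ vertices prevent collapsibility. We find such a set $Z$ in a constructible $4$-ball whose boundary contains a constructible $3$-ball $D$, with all the endpoints of $Z$ in $\partial D$ and no edge of $Z$ in $D$. We then glue about $p^2$ copies of this $4$-ball, along the copies of $D$, to one central ball, in such a way that only $O(p)$ endpoints occur.

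These examples show that the subdivision in Benedetti's theorem is needed. Its conclusion, on the other hand, can be improved. Recall that non-evasiveness is strictly stronger than collapsibility.

\begin{mainthm}[Theorem \ref{thm:sd} and Corollary \ref{cor:sharp}]\label{mt:3}
If $B$ is a constructible simplicial ball, then $\sd B$ is non-evasive and $\sd^2B$ is shellable. For every $d\ge4$ there is a constructible $d$-ball $B$ such that $B$ is not collapsible and $\sd B$ is not shellable.
\end{mainthm}

Combining \cite{Ben} with the theorems of Welker \cite{Welker} and of Magnard, Skotnica and Tancer \cite{MST} gives each of the two positive statements only after one further subdivision. The closest negative results that we know are Hachimori's constructible complexes without shellable subdivisions \cite{H08}, which are not manifolds, and the recent constructible evasive $3$-ball of Benedetti and Menara \cite{BM}, which is collapsible.

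Finally, Benedetti \cite[Section~1]{Ben} asked whether collapsibility survives when two $3$-balls are patched together. The same counting idea shows that it does not.

\begin{mainthm}[Theorem \ref{thm:patch}]\label{mt:4}
There are two collapsible $3$-balls that intersect in a common boundary disk and whose union is not collapsible.
\end{mainthm}

\section{Background}

\subsection{Balls, subdivisions and products}

Complexes are finite, and simplicial unless stated otherwise. We write $V(K)$ for the vertex set of $K$, and $K[U]$ for the subcomplex \emph{induced} on $U\subseteq V(K)$. A \emph{ball} is a complex PL homeomorphic to a simplex, and a \emph{sphere} is one PL homeomorphic to the boundary of a simplex. We regard $\{\emptyset\}$ as the $(-1)$-sphere. If $\Delta$ is a facet of $K$, then $K-\Delta$ is $K$ without this one face.

We use the following standard facts \cite{RS}. If two $d$-balls intersect in a $(d-1)$-ball that lies in both boundaries, their union is a $d$-ball, and its interior faces are the interior faces of these three balls. We call this operation \emph{patching}. If $E\subseteq Q$ are balls of equal dimension, any face of $Q$ containing an interior face of $E$ is itself an interior face of $E$.

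For a subcomplex $L\subseteq K$, let $\sd(K,L)$ be obtained by stellarly subdividing all faces of $K$ not in $L$, in order of decreasing dimension. Its faces are the sets
\begin{equation}\label{eq:sd}
\rho\cup\{\hat\sigma_1,\dots,\hat\sigma_r\},\qquad r\ge0,\quad \rho\in L,\quad \sigma_i\in K\setminus L,\quad \rho\subsetneq\sigma_1\subsetneq\dots\subsetneq\sigma_r ,
\end{equation}
where $\hat\sigma$ is the barycenter of $\sigma$. In particular, $L$ is an induced subcomplex of $\sd(K,L)$. The barycentric subdivision is $\sd K=\sd(K,\{\emptyset\})$.

A product of complexes with linearly ordered vertices is given the \emph{staircase triangulation}. Its faces are the chains in the product order that project to a face of each factor. On each product of simplices this triangulation is shellable, being the order complex of a distributive lattice \cite{Bjorner}.

\subsection{Constructibility and collapses}

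A pure $d$-dimensional polytopal complex is \emph{constructible} if it has one facet, or if it is a union of two constructible $d$-complexes whose intersection is a constructible $(d-1)$-complex. Shellable complexes are constructible. Induction on the number of facets gives the following.
\begin{compactenum}[(C1)]
\item Cones over constructible complexes, and their products with a simplex, are constructible. So are the links in a constructible simplicial complex.
\item A subdivision of a constructible polytopal complex is constructible if its restriction to every cell is.
\end{compactenum}
By (C2), constructibility is preserved by stellar subdivisions and by staircase triangulations. Stellar subdivisions also preserve collapsibility \cite{Whitehead}.

A complex is \emph{non-evasive} if it is a point, or if some vertex has non-evasive link and non-evasive deletion. A ball $B$ is \emph{endo-collapsible} if $B-\Delta$ collapses onto $\partial B$ for some facet $\Delta$.

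\begin{thm}[Benedetti {\cite[Section~4.1]{Ben}}]\label{thm:endo}
Let $M$ be a constructible ball or sphere of positive dimension, and let $\Delta$ be any facet. If $M$ is a ball, $M-\Delta$ collapses onto $\partial M$. If $M$ is a sphere, $M-\Delta$ collapses onto any prescribed vertex.
\end{thm}

The choices of facet and vertex do not matter, because the collapses of highest and of lowest dimension run along trees, which can be re-rooted.

\subsection{Discrete Morse functions}

Let $f$ be a real function on the non-empty faces of $K$. Two faces $\sigma\subset\tau$ with $\dim\tau=\dim\sigma+1$ are \emph{paired} if $f(\sigma)\ge f(\tau)$. The function $f$ is a \emph{discrete Morse function} if every face is in at most one pair \cite{Forman}. Unpaired faces are \emph{critical}, and $c_i(f)$ is the number of critical $i$-faces. If the critical faces form a subcomplex, then $K$ collapses onto it. A complex is collapsible if and only if it has a discrete Morse function whose only critical face is a vertex.

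\subsection{Three results from PL topology}

\begin{thm}[Gugenheim \cite{Gugenheim}; see {\cite[Chapter~4]{DV}}]\label{thm:unknot}
Let $\alpha,\beta$ be PL embeddings of a compact $r$-dimensional polyhedron into an $n$-sphere, with $n\ge2r+2$. Then $\beta=h\circ\alpha$ for some PL homeomorphism $h$ of the sphere.
\end{thm}

\begin{thm}[Adiprasito--Pat\'akov\'a \cite{AP}]\label{thm:fary}
If a complex $X$ has a PL embedding into an $n$-sphere, then $X$ is a subcomplex of some $n$-sphere.
\end{thm}

The triangulation built in \cite{AP} is a sphere in our PL sense. It arises by subdivisions and by contractions of edges lying in no missing face, and such contractions preserve the PL type \cite{Nevo}.

\begin{thm}[Pachner {\cite[Theorem~2, p.~79]{Pachner}}]\label{thm:pachner}
Every $(d-1)$-sphere is the boundary of a shellable $d$-ball.
\end{thm}

\section{Main results}

\subsection{Stopping sets and critical cells}

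In this section we prove our lower bound for critical cells (\textbf{Lemma~\ref{lem:count}}). The name of the next notion is borrowed from coding theory \cite{Di}.

\begin{definition}
Let $j\ge1$. A \emph{stopping set of $j$-faces} of $K$ is a non-empty set $Z$ of $j$-faces such that no $(j+1)$-face of $K$ contains exactly one member of $Z$.
\end{definition}

\begin{lemma}\label{lem:count}
Let $Z_1,\dots,Z_k$ be pairwise disjoint stopping sets of $j$-faces of a ball $B$. Suppose that their members contain at most $n$ distinct $(j-1)$-faces altogether. Then every discrete Morse function $f$ on $B$ satisfies
\[
c_j(f)\ge k-n\qquad\text{and}\qquad c_{j+1}(f)\ge k-n .
\]
\end{lemma}

\begin{proof}
Let $z_i$ minimize $f$ on $Z_i$. If $z_i$ were paired with a $(j+1)$-face $\tau$, a second member $z\subset\tau$ of $Z_i$ would satisfy $f(z)<f(\tau)\le f(z_i)$. So each $z_i$ is critical or is paired with a $(j-1)$-face. The latter happens for at most $n$ indices, which gives the first inequality.

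For the second we use rational chains. The $j$-cycles supported on $\{z_1,\dots,z_k\}$ form a space $V$ of dimension at least $k-n$. Let $P$ be the span of the boundaries of those $(j+1)$-faces that are paired with $j$-faces.

We claim that $V\cap P=0$. In a non-trivial combination $\sum a_\tau\,\partial\tau$ of such boundaries, choose $\tau$ with $a_\tau\ne0$ and $f(\tau)$ maximal. Its partner $\sigma$ lies in no other $\tau'$ with $a_{\tau'}\ne0$, since $f(\sigma)\ge f(\tau')$ would give a second pair. So $\sigma$ occurs with non-zero coefficient, and it is none of the $z_i$. This proves the claim.

If a $(j+1)$-face $\tau$ is paired with a $(j+2)$-face $\pi$, then $\partial\partial\pi=0$ expresses $\partial\tau$ through boundaries of faces with smaller value of $f$. Hence the space of $j$-boundaries is spanned by $P$ and the boundaries of the critical $(j+1)$-faces. This space contains $V$, because $H_j(B)=0$. Therefore $c_{j+1}(f)\ge\dim V$.
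\end{proof}

\subsection{A house with two rooms}

The edges at a vertex always form a stopping set, but they cut that vertex off. We need a stopping set whose endpoints can all be reached by one ball that avoids it. In \textbf{Lemma~\ref{lem:house}} we take the edges crossing the walls of Bing's house with two rooms \cite{Bing}. Hachimori \cite{H99} used a thickening of this house to obstruct constructibility.

\begin{lemma}\label{lem:house}
For every $j\ge1$ there are constructible $(j+2)$-balls $E\subseteq Q$, a set $U\subseteq V(Q)$, and a stopping set $Y$ of $j$-faces of $Q$, such that
\begin{compactenum}[\rm(a)]
\item every member of $Y$ lies in $Q[U]$ and not in $E$;
\item every face of $Q[U]$ with at most $j$ vertices lies in $E$;
\item no face of $Q[U]$ is an interior face of $E$;
\item some facet $\tau$ of $\partial Q$ lies in $E$.
\end{compactenum}
\end{lemma}

\begin{proof}
The first three steps treat the case $j=1$.

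\smallskip\noindent\emph{Step 1: a labeling.}
Define $\lambda$ on the grid $G=\{0,1,2\}\times\{0,1\}\times\{0,1,2,3\}$ as follows. All points in the layers $z=0$ and $z=3$ get label $3$. The other two layers are
\[
\begin{array}{c|ccc}
z=1&x=0&x=1&x=2\\\hline
y=1&1&1&3\\
y=0&4&1&3
\end{array}
\qquad\qquad
\begin{array}{c|ccc}
z=2&x=0&x=1&x=2\\\hline
y=1&2&5&3\\
y=0&5&5&3
\end{array}
\]
Here $3$ is the outside, $1$ and $5$ are the rooms, and $2$ and $4$ are the tunnels. The six unit cubes of the grid carry the label sets
\[
\{1,3,4\},\quad\{1,2,4,5\},\quad\{2,3,5\},\quad\{1,3\},\quad\{1,3,5\},\quad\{3,5\}.
\]
None of these contains three consecutive integers.

The unit edges whose two labels differ by at most $1$ form a connected graph on $G$. Indeed, each label class is connected, and the vertical lines over $(0,0)$ and $(0,1)$ contain the label sequences $3,4,5$ and $1,2,3$. Fix a spanning tree $T$ of this graph.

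\smallskip\noindent\emph{Step 2: thickening the tree.}
Let $Q_0$ be the pile of unit cubes $[0,5]\times[0,3]\times[0,7]$ with its staircase triangulation. Cutting along coordinate planes and using (C2) shows that $Q_0$ is constructible. Give a vertex $v$ of $Q_0$ the label $\lambda(\lfloor v/2\rfloor)$, rounding coordinatewise. By Step~1, no face of $Q_0$ carries three consecutive labels.

Let $Y$ be the set of edges of $Q_0$ whose labels differ by at least $2$. It contains the edge from $(3,0,2)$ to $(4,0,2)$. A triangle with exactly one edge in $Y$ would carry three consecutive labels. So $Y$ is a stopping set.

Let $E_0\subseteq Q_0$ be the union of the cubes
\[
2g+[0,1]^3\quad(g\in G)\qquad\text{and}\qquad 2g+e_i+[0,1]^3\quad(\{g,g+e_i\}\text{ an edge of }T),
\]
where $e_1,e_2,e_3$ are the unit vectors. Add these cubes while growing $T$ from a root, each edge followed by its new endpoint. Every cube after the first has exactly four old vertices, and they span a square of the previous union. So $E_0$ is obtained by patching cubes along squares. It is therefore a constructible ball without interior vertices. It contains all vertices of $Q_0$. It contains no edge of $Y$, since the labels on each of its cubes differ by at most~$1$.

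\smallskip\noindent\emph{Step 3: subdividing.}
Let $L$ be the subcomplex of faces of $Q_0$ that are not interior to $E_0$. Put $Q=\sd(Q_0,L)$ and $U=V(Q_0)$, and let $E$ be the resulting subdivision of $E_0$. Then $Q[U]=L$. The faces containing an edge of $Y$ are unchanged, so $Y$ is a stopping set of $Q$, and (a)--(c) hold. For (d), take a triangle in $[0,1]^2\times\{0\}$.

\smallskip\noindent\emph{Step 4: from $j$ to $j+1$.}
With new vertices $a,b$, set
\[
Q'=(a*Q)\cup(b*Q),\qquad E'=(a*E)\cup(b*Q),\qquad U'=U\cup\{a\},\qquad Y'=\{a*y: y\in Y\}.
\]
These are constructible balls, patched along $Q$ and along $E$ respectively. Every face containing $a$ has the form $a*\sigma$ with $\sigma\in Q$. So $Y'$ is a stopping set, and (a) holds. A face of $Q'[U']=a*Q[U]$ with at most $j+1$ vertices lies in $Q$ or, by (b), in $a*E$. This gives (b). An interior face of $E'$ either contains $b$, or equals $\sigma$ or $a*\sigma$ with $\sigma$ interior to $E$. This gives (c). For (d), take $b*\tau$.
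\end{proof}

\subsection{Passing to the boundary}

We cannot glue anything to $Q$ along $E$, since the two balls have the same dimension. Multiplying by a simplex removes this difficulty (\textbf{Proposition~\ref{prop:gadget}}).

\begin{prop}\label{prop:gadget}
Let $j\ge1$ and $d\ge2j+2$. There are a constructible $d$-ball $C$, a constructible $(d-1)$-ball $D\subseteq\partial C$, a set $W\subseteq V(C)$, and a stopping set $Z$ of $j$-faces of $C$, such that
\begin{compactenum}[\rm(i)]
\item every member of $Z$ lies in $C[W]$ and not in $D$;
\item every face of $C[W]$ with at most $j$ vertices lies in $\partial D$.
\end{compactenum}
\end{prop}

\begin{proof}
Take $Q,E,U,Y,\tau$ from Lemma~\ref{lem:house}, and let $\Delta$ be a simplex of dimension $d-j-2\ge j$. Set
\[
C=Q\times\Delta,\qquad D=(E\times\partial\Delta)\cup(\tau\times\Delta),\qquad W=U\times V(\Delta).
\]
Let $Z$ consist of the $j$-faces of $C$ whose projection to $Q$ is a member of $Y$. By (C1) and (C2), $C$ is a constructible $d$-ball. Since $\tau\in\partial Q$, we have $D\subseteq\partial C$.

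\smallskip\noindent\emph{$D$ is a ball.}
The face $\tau$ lies in only one facet of $Q$, so it is a facet of $\partial E$. Put $F=\partial E-\tau$. In the sphere $\partial(E\times\Delta)$, the complex $D$ is the closure of the complement of the ball $F\times\Delta$. By Newman's theorem \cite[Corollary~3.13]{RS}, $D$ is a ball, and
\begin{equation}\label{eq:bdry}
\partial D=\partial(F\times\Delta)\supseteq F\times\partial\Delta .
\end{equation}

\smallskip\noindent\emph{$D$ is constructible.}
For any simplex $\Sigma$ and any family $\mathcal G$ of non-empty codimension-one faces of $\Sigma$, consider the polytopal complex
\[
D(\Sigma,\mathcal G)=(\tau\times\Sigma)\cup\bigcup_{\Gamma\in\mathcal G}(E\times \Gamma),
\]
which is pure of dimension $j+1+\dim\Sigma$. We show by induction on $|\mathcal G|$ that it is constructible. For $\mathcal G=\emptyset$ it has one facet. Otherwise pick $\Gamma\in\mathcal G$. The constructible complexes $E\times\Gamma$ and $D(\Sigma,\mathcal G\setminus\{\Gamma\})$ intersect in $D(\Gamma,\mathcal G')$, where $\mathcal G'$ consists of the non-empty intersections of $\Gamma$ with the other members of $\mathcal G$. As $|\mathcal G'|<|\mathcal G|$, this intersection is constructible, which completes the induction. Now apply (C2).

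\smallskip\noindent\emph{$Z$ is a stopping set.}
Clearly $Z\neq\emptyset$. Let $\sigma$ be a $(j+1)$-face containing a member of $Z$. If the projection to $Q$ is injective on the vertices of $\sigma$, then $\sigma$ contains a second member, because $Y$ is a stopping set. Otherwise exactly two vertices of $\sigma$ have the same image, and omitting either one gives a member of $Z$.

\smallskip
Item (i) follows from (a), since $D$ projects into $E$. For (ii), let $\rho\in C[W]$ have at most $j$ vertices. By (b) and (c), its projection to $Q$ lies in $\partial E$. It has too few vertices to be $\tau$, so it lies in $F$. The projection of $\rho$ to $\Delta$ is a proper face, since $\Delta$ has at least $j+1$ vertices. So $\rho\in\partial D$ by \eqref{eq:bdry}.
\end{proof}

\subsection{Constructible balls with many critical cells}

We first build the central ball (\textbf{Proposition~\ref{prop:base}}). Attaching copies of $C$ to it gives the counterexamples (\textbf{Theorem~\ref{thm:main}}), and repeating these gives the linear bound (\textbf{Theorem~\ref{thm:linear}}).

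\begin{prop}\label{prop:base}
Let $j\ge1$ and $d\ge2j+2$. Let $X=D_1\cup\dots\cup D_k$ be a complex, where each $D_i$ is a $(d-1)$-ball. Suppose there are subcomplexes $R_i\subseteq\partial D_i$ of dimension at most $j-1$ with $D_i\cap D_l=R_i\cap R_l$ for all $i\ne l$. Then there is a constructible $d$-ball $A$ such that $X\subseteq\partial A$ and $X$ is induced in $A$.
\end{prop}

\begin{proof}
Take new vertices $u_1,\dots,u_k$ and set $J=\bigcup_i u_i*R_i$. Every face of $J$ has at most $j+1\le d/2$ vertices. So $J$ is a subcomplex of the boundary $S_0$ of a cyclic $d$-polytope with sufficiently many vertices. Put $S_1=\sd(S_0,J)$ and $S_2=\sd(S_1,J)$. The closed star $N_i$ of $u_i$ in $S_2$ is a $(d-1)$-ball with $R_i\subseteq\partial N_i$.

We claim that $N_i\cap N_l=R_i\cap R_l$ for $i\ne l$. Write a common face as in \eqref{eq:sd}. If $r\ge1$, then $\sigma_1\in S_1$ contains both $u_i$ and $u_l$. This is impossible, since $J$ is induced in $S_1$. So $r=0$, and $\rho$ lies in $(u_i*R_i)\cap(u_l*R_l)=R_i\cap R_l$, as claimed.

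Choose a PL homeomorphism $D_i\to N_i$. Its restriction to $R_i$ and the inclusion of $R_i$ are two PL embeddings into the $(d-2)$-sphere $\partial N_i$. Since $d-2\ge2(j-1)+2$, Theorem~\ref{thm:unknot} gives a PL homeomorphism of $\partial N_i$ carrying the first to the second. Extend it to $N_i$ by coning. Composing, we obtain a PL homeomorphism $h_i:D_i\to N_i$ that is the identity on $R_i$.

The maps $h_i$ agree on overlaps, so they define a PL map $X\to S_2$. It is injective: if $h_i(x)=h_l(y)$ with $i\ne l$, then this point lies in $R_i\cap R_l$ and is fixed by both maps, so $x=y$. By Theorem~\ref{thm:fary}, $X$ is a subcomplex of some $(d-1)$-sphere. By Theorem~\ref{thm:pachner}, that sphere bounds a shellable ball $A_0$. Take $A=\sd(A_0,X)$.
\end{proof}

\begin{thm}\label{thm:main}
Let $j\ge1$ and $d\ge2j+2$. There are an integer $k$ and a constructible $d$-ball $B$ with $k$ pairwise disjoint stopping sets of $j$-faces, whose members contain fewer than $k$ distinct $(j-1)$-faces altogether. Moreover, some facet of $\partial B$ contains no member of these sets.

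In particular, for every $d\ge4$ there is a constructible $d$-ball that is not collapsible.
\end{thm}

\begin{proof}
Take $C,D,W,Z$ from Proposition~\ref{prop:gadget}. Let $R\subseteq\partial D$ be the $(j-1)$-skeleton of $C[W]$. Choose a prime $p>|W|^j$ and regard $W$ as a subset of $\FF_p$.

We overlap copies of $C$ according to a Reed--Solomon code. For each of the $k=p^{j+1}$ polynomials $g$ of degree at most $j$ over $\FF_p$, take a copy $(C_g,D_g,R_g,Z_g)$ of $(C,D,R,Z)$. In this copy, rename each vertex $w\in W$ as
\[
(w,g(w))\in W\times\FF_p ,
\]
and give all other vertices names used in no other copy. Distinct polynomials agree at no more than $j$ points. So a face shared by two copies has at most $j$ vertices, all in $W\times\FF_p$. Hence
\begin{equation}\label{eq:overlap}
C_g\cap C_h=D_g\cap D_h=R_g\cap R_h\qquad(g\ne h).
\end{equation}
Apply Proposition~\ref{prop:base} to $X=\bigcup_g D_g$, giving new names to the vertices of $A$ outside $X$. Set
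\[
B=A\cup\bigcup_g C_g .
\]

A face of $A\cap C_g$ has all its vertices in $X$. It lies in $X$ because $X$ is induced in $A$, and then it lies in $D_g$ by \eqref{eq:overlap}. Therefore
\begin{equation}\label{eq:attach}
C_g\cap A\;=\;C_g\cap\Big(A\cup\bigcup_{h\ne g}C_h\Big)\;=\;D_g .
\end{equation}
Attach the balls $C_g$ to $A$ one at a time. Distinct balls $D_g$ share no facet, so $D_g$ is still in the boundary when $C_g$ is attached. Each step thus patches two constructible $d$-balls along a constructible $(d-1)$-ball. So $B$ is a constructible $d$-ball.

No member of $Z_g$ lies in $D_g$. By \eqref{eq:attach}, every face of $B$ containing such a member lies in $C_g$ and in no other piece. Hence the sets $Z_g$ are pairwise disjoint stopping sets of $B$. All their vertices are in $W\times\FF_p$, so their members contain at most $|W|^jp^j<k$ faces of dimension $j-1$.

The dual graph of $X$ is disconnected, so some facet of $\partial A$ is not in $X$. It is a facet of $\partial B$, and it contains no member of any $Z_g$.

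For the last assertion take $j=1$. By Lemma~\ref{lem:count}, every discrete Morse function on $B$ has a critical edge.
\end{proof}

\begin{example}
For $d=4$ we have $|W|=2\cdot(6\cdot4\cdot8)=384$, and we may take $p=389$. The ball then has $389^2$ disjoint stopping sets of edges on at most $384\cdot389$ vertices.
\end{example}

\begin{thm}\label{thm:linear}
For every $d\ge4$ there is a constant $M_d$ such that, for every $N\ge1$, some constructible $d$-ball with $N$ facets satisfies
\[
c_i(f)\ \ge\ \lfloor N/M_d\rfloor\qquad(i=1,\dots,\lfloor d/2\rfloor)
\]
for all discrete Morse functions $f$.
\end{thm}

\begin{proof}
Put $q=\lfloor d/2\rfloor-1$. For $j=1,\dots,q$, let $B_j$ be the ball of Theorem~\ref{thm:main}, and let $\varphi_j$ be a boundary facet containing no member of its stopping sets. Let $b$ be the total number of facets of $B_1,\dots,B_q$. Set $M_d=b+q$ and $t=\lfloor N/M_d\rfloor$.

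Take a stacked $d$-ball with $N-tb\ge tq$ facets. It has more than $tq$ boundary facets. For each $j$, patch $t$ copies of $B_j$ to it along $\varphi_j$, using a different boundary facet each time. The result is a constructible ball with $N$ facets.

No member of a stopping set lies in any new face, so all stopping sets persist. For each $j$, the number of stopping sets of $j$-faces now exceeds the number of their $(j-1)$-faces by at least $t$. Lemma~\ref{lem:count} gives $c_j(f)\ge t$ and $c_{j+1}(f)\ge t$.
\end{proof}

\begin{remark}\label{rem:open}
A $d$-ball with $N$ facets has at most $2^{d+1}N$ faces, so linear growth is optimal. Every constructible $d$-ball collapses onto a $(d-2)$-complex \cite[Corollary~3.11]{BZ}, so it has a discrete Morse function with $c_0=1$ and $c_{d-1}=c_d=0$. Let $m(d)$ be the least integer such that every constructible $d$-ball collapses onto a complex of dimension at most $m(d)$. We have shown that
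\[
\lfloor d/2\rfloor\le m(d)\le d-2\qquad(d\ge4).
\]
Thus $m(4)=2$. We do not know $m(d)$ for $d\ge5$.
\end{remark}

\section{Applications to subdivisions and patching}

\subsection{Barycentric subdivisions of constructible balls}

In this section we determine how many barycentric subdivisions make all constructible balls non-evasive, and how many make them shellable (\textbf{Theorem~\ref{thm:sd}} and \textbf{Corollary~\ref{cor:sharp}}). We use a special kind of recursive atom ordering in the sense of Bj\"orner and Wachs \cite{BW}. Shelling a subdivision star by star is also the method of \cite{AB} and \cite{MST}, and \cite{MST} contains an analogue of our join lemma.

\begin{definition}
Let $K$ be a ball or a sphere. We define \emph{good} linear orders of $V(K)$ by recursion on the dimension. The empty order is good for $\{\emptyset\}$. A set $U\subseteq V(K)$ is \emph{admissible} if it is an initial segment, possibly empty, of a good order. It is \emph{regular} if moreover $U\ne\emptyset$ and, in case $K$ is a sphere, $U\ne V(K)$.

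Given an order, let $U_v$ be the set of neighbors of $v$ that precede $v$. The order is good if for every vertex $v$
\begin{compactenum}[(i)]
\item $U_v$ is admissible in $\link_Kv$, and
\item $U_v$ is regular in $\link_Kv$, unless $v$ is first, or $K$ is a sphere and $v$ is last.
\end{compactenum}
\end{definition}

\begin{lemma}\label{lem:good}
If $U$ is regular in $K$, then $K[U]$ is non-evasive. If $K$ has a good order, then $\sd K$ is shellable.
\end{lemma}

\begin{proof}
For the first claim we induct on $\dim K$ and on $|U|$. The case $|U|=1$ is clear. Otherwise let $v$ be the last vertex of $U$. In $K[U]$, its link is $(\link_Kv)[U_v]$ and its deletion is $K[U\setminus\{v\}]$. Both are induced on regular sets, so both are non-evasive.

For the second claim, consider the face poset of $K$, including $\emptyset$, with a top element $\hat1$ added. By \cite[Theorem~3.2]{BW}, it suffices to show that a good order is a recursive atom ordering. This requires two conditions.

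First, each interval $[v,\hat1]$ must have a recursive atom ordering that begins with the atoms covering an earlier vertex. This holds by (i) and induction.

Second, if $u$ precedes $v$ and $y$ is above both, some $z\le y$ must cover both $v$ and an earlier vertex. If $y$ is a face, take $z=\{u,v\}$. If $y=\hat1$ and $\dim K=0$, take $z=\hat1$. If $y=\hat1$ and $\dim K\ge1$, then $U_v\ne\emptyset$, and we take an edge from $v$ to $U_v$.
\end{proof}

\begin{lemma}\label{lem:join}
Let $K$ and $L$ be balls or spheres with good orders. Then $K*L$ has a good order. If $U$ is regular in $K$ and $U'$ is admissible in $L$, then $U\cup U'$ is regular in $K*L$.
\end{lemma}

\begin{proof}
We induct on $\dim K+\dim L$. The first claim is trivial if $K=\{\emptyset\}$. Otherwise it follows from the second, with $U$ consisting of the first vertex of $K$.

For the second claim, take good orders of $K$ and $L$ that begin with $U$ and $U'$, and let $U_v$ refer to these orders. List first $U$, then $V(L)$, then $V(K)\setminus U$. The link of a vertex $v$ in $K*L$ and its earlier neighbors are as follows.
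\[
\begin{array}{l|l|l}
\text{vertex}&\text{link}&\text{earlier neighbors}\\\hline
v\in U&(\link_Kv)*L&U_v\\
v\in V(L)&K*\link_Lv&U\cup U_v\\
v\in V(K)\setminus U&(\link_Kv)*L&U_v\cup V(L)
\end{array}
\]
By induction, all these links have good orders, and the sets in the last column are regular, with two possible exceptions. For the first vertex the set is empty, hence admissible. If $K$ is a sphere and $v$ is its last vertex, then $v$ is last overall. Its set consists of all vertices of its link, so it is admissible. If in this case $K*L$ is a ball, then $L$ and the link of $v$ are balls, so the set is even regular.

Thus the order is good. Its initial segment $U\cup U'$ is non-empty, and is proper if $K$ is a sphere.
\end{proof}

\begin{thm}\label{thm:sd}
If $B$ is a constructible ball, then $\sd B$ is non-evasive and $\sd^2B$ is shellable.
\end{thm}

\begin{proof}
We prove the following for every constructible ball or sphere $M$, by induction on $\dim M\ge0$.
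\begin{compactenum}[(1)]
\item For every facet $\Delta$, the set $\{\hat\Delta\}$ is regular in $\sd M$.
\item If $M$ is a sphere and $v$ is a vertex of $M$, then $V(\sd M)\setminus\{\hat v\}$ is regular in $\sd M$.
\end{compactenum}
Both are clear in dimension $0$. In positive dimension, let $(\sigma_1,\Sigma_1),(\sigma_2,\Sigma_2),\dots$ be a collapse of $M-\Delta$ onto $\partial M$, or onto $v$, as in Theorem~\ref{thm:endo}. Here $\sigma_i$ is the free face. Order the non-empty faces of $M$, that is, the vertices of $\sd M$, as
\[
\Delta,\ \sigma_1,\ \Sigma_1,\ \sigma_2,\ \Sigma_2,\ \dots,
\]
followed by the remaining faces in order of decreasing dimension. It suffices to show that this order is good.

The link of $\hat\sigma$ in $\sd M$ is $\sd\partial\sigma*\sd\link_M\sigma$. Both factors have good orders by induction, so the link has one by Lemma~\ref{lem:join}. This takes care of the first vertex, and of the last vertex if $M$ is a sphere. For the other vertices, the earlier neighbors are as follows.
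\begin{compactitem}[---]
\item For $\sigma_i$, they are all vertices of the sphere $\sd\link_M\sigma_i$ except one vertex of $\link_M\sigma_i$, the one given by $\Sigma_i$. This set is regular in that factor by (2).
\item For $\Sigma_i$, they are $\hat\sigma_i$ and all vertices of $\sd\link_M\Sigma_i$. The set $\{\hat\sigma_i\}$ is regular in $\sd\partial\Sigma_i$ by (1).
\item For a boundary face $\sigma$, they are all vertices of the ball $\sd\link_M\sigma$. This set is regular in that factor.
\end{compactitem}
In each case we have a regular set in one factor, and the empty or the full vertex set in the other. By Lemma~\ref{lem:join} the union is regular. So the order is good, and the induction is complete.

In particular the ball $\sd B$ has a good order, so $V(\sd B)$ is regular. Lemma~\ref{lem:good} gives both conclusions.
\end{proof}

\begin{corollary}\label{cor:sharp}
For every $d\ge4$ there is a constructible $d$-ball $B$ such that $B$ is not collapsible and $\sd B$ is not shellable.
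\end{corollary}

\begin{proof}
Take $B$ from Theorem~\ref{thm:main} with $j=1$, and let $K$ be its $2$-skeleton. Suppose $\sd B$ is shellable. Rank-selected subposets of shellable posets are shellable \cite[Theorem~4.1]{Bjorner}, so $\sd K$ is shellable. By a theorem of Hachimori \cite{H08}, a pure $2$-complex with a shellable subdivision becomes collapsible after the removal of some triangles. So $B$ has a collapsible subcomplex that contains all its edges. Declaring all faces outside this subcomplex critical gives a discrete Morse function on $B$ with no critical edge. This contradicts Lemma~\ref{lem:count}.
\end{proof}

\begin{remark}
The main theorem of \cite{MST} says that $\sd^2K$ is shellable if $K$ and all its links become collapsible after removing suitable facets. Its authors suspected that the converse is false. Our balls confirm this: $\sd^2B$ is shellable, whereas $B$ is not collapsible, and removing facets from it creates homology.
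\end{remark}

\subsection{Patching collapsible 3-balls}

Constructible $3$-balls are collapsible, but the pigeonhole argument still works in dimension three if the pieces are only required to be collapsible (\textbf{Theorem~\ref{thm:patch}}). Balls that are not endo-collapsible play the role of the stopping sets.

\begin{lemma}\label{lem:count3}
Let $H_1,\dots,H_k$ be $3$-balls with disjoint interiors, all subcomplexes of a collapsible $3$-ball $B$. If no $H_i$ is endo-collapsible, then $\bigcup_i\partial H_i$ has at least $k$ vertices.
\end{lemma}

\begin{proof}
Take a discrete Morse function on $B$ without critical edges. It suffices to show that each $H=H_i$ has an interior edge that is paired with a vertex of $\partial H$.

Suppose not. Then every interior edge of $H$ is paired with an interior vertex or an interior triangle of $H$. Let $K$ consist of $\partial H$, the $1$-skeleton of $H$, and the triangles paired with interior edges of $H$. These pairs collapse $K$ onto the union of $\partial H$ and the unpaired interior vertices. Since $K$ is connected, there are no such vertices. So $K$ collapses onto $\partial H$.

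Embed $H$ in the $3$-sphere. By Alexander duality, $|H|\setminus|K|$ is connected and has trivial first homology. It is homotopy equivalent to the graph whose nodes are the tetrahedra of $H$ and whose arcs are the triangles of $H$ not in $K$. So this graph is a tree, and $H-\Delta$ collapses along it onto $K$, for any tetrahedron $\Delta$. Thus $H$ is endo-collapsible, a contradiction.
\end{proof}

\begin{thm}\label{thm:patch}
Some non-collapsible $3$-ball is obtained by patching two collapsible $3$-balls along a disk.
\end{thm}

\begin{proof}
Let $H$ be a $3$-ball that is collapsible but not endo-collapsible. By \cite[Section~4.2]{Ben}, the collapsible ball with a knotted spanning edge of Lickorish and Martin \cite{LM} is an example. Let $W=V(\partial H)$ and $s=|W|$. We arrange many copies of $H$ like the pages of a book.

\smallskip\noindent\emph{One page.}
Choose a PL simple closed curve $\gamma$ in $\partial H$ through all of $W$. It is a subcomplex of some $r$-fold derived subdivision of $\partial H$, with $r\ge1$ \cite[Chapter~1, Lemma~4]{Zeeman}. Gluing a cone to a ball along the star of a face in its boundary changes the boundary by a stellar subdivision, and the new ball collapses onto the old one. So there is a collapsible ball $H'\supseteq H$ whose boundary is a copy of this derived subdivision. We regard $\gamma$ as a cycle in $\partial H'$. It passes through $W$, say in the order $w_1,\dots,w_s$, and has no edge in $H$.

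The cycle $\gamma$ splits $\partial H'$ into two disks. Coning off each disk gives a collapsible ball $P\supseteq H$ whose boundary is the suspension of $\gamma$.

\smallskip\noindent\emph{The book.}
Let $p>s$ be a prime. Let $\Gamma$ be a cycle with $sp$ marked vertices $(i,x)$, for $1\le i\le s$ and $x\in\FF_p=\{0,\dots,p-1\}$, placed in lexicographic order. Let the distance between consecutive marked vertices be the length of $\gamma$. List the affine functions on $\FF_p$ as $g_1,\dots,g_{p^2}$.

For each $t$, take a copy of $P$, and let $H_t$ be the copy of $H$ in it. Stellarly subdivide edges of $\gamma$ until it can be identified with $\Gamma$ by an isomorphism sending each $w_i$ to $(i,g_t(i))$. This does not alter $H_t$. Then subdivide as in \eqref{eq:sd}, relative to the union of $H_t$ and the boundary. We obtain a collapsible ball $P_t$ in which $H_t\cup\partial P_t$ is induced. Name the two suspension vertices of its boundary $a_{t-1}$ and $a_t$, so that
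\[
\partial P_t=(a_{t-1}*\Gamma)\cup(a_t*\Gamma),
\]
and give the interior vertices of $P_t$ new names.

Let $t\ne u$. A common face of $P_t$ and $P_u$ lies in $H_t\cup\partial P_t$ and in $H_u\cup\partial P_u$. An edge of $H_t$ with both endpoints in $P_u$ joins two marked vertices on the graph of $g_t$. It is not in $\partial P_u$, since marked vertices are not adjacent in $\Gamma$. It is not in $H_u$, since $g_t$ and $g_u$ agree at most once. Hence $P_t\cap P_u=\partial P_t\cap\partial P_u$.

It follows that $B_u=P_1\cup\dots\cup P_u$ is a ball, obtained for $u\ge2$ by patching $B_{u-1}$ and $P_u$ along the disk $a_{u-1}*\Gamma$. The last ball $B_{p^2}$ contains $p^2$ copies of $H$ with only $sp<p^2$ boundary vertices in total. By Lemma~\ref{lem:count3}, it is not collapsible. Let $u$ be the least index for which $B_u$ is not collapsible. Then $u\ge2$, and $B_{u-1}$ and $P_u$ are the required balls.
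\end{proof}

\begin{small}
\begin{thebibliography}{99}

\bibitem{AB} K.~Adiprasito and B.~Benedetti, Subdivisions, shellability, and collapsibility of products, \emph{Combinatorica} 37 (2017), 1--30.

\bibitem{AP} K.~Adiprasito and Z.~Pat\'akov\'a, A higher-dimensional version of F\'ary's theorem, \emph{Bull. London Math. Soc.} 57 (2025); arXiv:2404.12265.

\bibitem{Ben} B.~Benedetti, Discrete Morse theory for manifolds with boundary, \emph{Trans. Amer. Math. Soc.} 364 (2012), 6631--6670; arXiv:1007.3175.

\bibitem{BM} B.~Benedetti and G.~Menara, Constructible unshellable spheres, preprint (2026), arXiv:2611.39748.

\bibitem{BZ} B.~Benedetti and G.~M.~Ziegler, On locally constructible spheres and balls, \emph{Acta Math.} 206 (2011), 205--243.

\bibitem{Bing} R.~H.~Bing, Some aspects of the topology of 3-manifolds related to the Poincar\'e conjecture, in \emph{Lectures on Modern Mathematics II}, Wiley, 1964, 93--128.

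\bibitem{Bjorner} A.~Bj\"orner, Shellable and Cohen--Macaulay partially ordered sets, \emph{Trans. Amer. Math. Soc.} 260 (1980), 159--183.

\bibitem{BW} A.~Bj\"orner and M.~Wachs, On lexicographically shellable posets, \emph{Trans. Amer. Math. Soc.} 277 (1983), 323--341.

\bibitem{Chari} M.~K.~Chari, On discrete Morse functions and combinatorial decompositions, \emph{Discrete Math.} 217 (2000), 101--113.

\bibitem{DV} R.~J.~Daverman and G.~A.~Venema, \emph{Embeddings in Manifolds}, Grad. Stud. Math. 106, Amer. Math. Soc., 2009.

\bibitem{Di} C.~Di, D.~Proietti, I.~E.~Telatar, T.~J.~Richardson and R.~L.~Urbanke, Finite-length analysis of low-density parity-check codes on the binary erasure channel, \emph{IEEE Trans. Inform. Theory} 48 (2002), 1570--1579.

\bibitem{Forman} R.~Forman, Morse theory for cell complexes, \emph{Adv. Math.} 134 (1998), 90--145.

\bibitem{Gugenheim} V.~K.~A.~M.~Gugenheim, Piecewise linear isotopy and embedding of elements and spheres I, \emph{Proc. London Math. Soc.} (3) 3 (1953), 29--53.

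\bibitem{H99} M.~Hachimori, Nonconstructible simplicial balls and a way of testing constructibility, \emph{Discrete Comput. Geom.} 22 (1999), 223--230.

\bibitem{Hthesis} M.~Hachimori, \emph{Combinatorics of Constructible Complexes}, Ph.D. thesis, University of Tokyo, 2000.

\bibitem{H08} M.~Hachimori, Decompositions of two-dimensional simplicial complexes, \emph{Discrete Math.} 308 (2008), 2307--2312.

\bibitem{LM} W.~B.~R.~Lickorish and J.~M.~Martin, Triangulations of the 3-ball with knotted spanning 1-simplexes and collapsible $r$th derived subdivisions, \emph{Trans. Amer. Math. Soc.} 137 (1969), 451--458.

\bibitem{MST} T.~Magnard, M.~Skotnica and M.~Tancer, Shellings and sheddings induced by collapses, \emph{SIAM J. Discrete Math.} 35 (2021); arXiv:1909.13850.

\bibitem{Nevo} E.~Nevo, Higher minors and Van Kampen's obstruction, \emph{Math. Scand.} 101 (2007), 161--176.

\bibitem{Pachner} U.~Pachner, Konstruktionsmethoden und das kombinatorische Hom\"oomorphieproblem f\"ur Triangulationen kompakter semilinearer Mannigfaltigkeiten, \emph{Abh. Math. Sem. Univ. Hamburg} 57 (1987), 69--86.

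\bibitem{RS} C.~P.~Rourke and B.~J.~Sanderson, \emph{Introduction to Piecewise-Linear Topology}, Springer, 1972.

\bibitem{Welker} V.~Welker, Constructions preserving evasiveness and collapsibility, \emph{Discrete Math.} 207 (1999), 243--255.

\bibitem{Whitehead} J.~H.~C.~Whitehead, Simplicial spaces, nuclei and $m$-groups, \emph{Proc. London Math. Soc.} (2) 45 (1939), 243--327.

\bibitem{Zeeman} E.~C.~Zeeman, \emph{Seminar on Combinatorial Topology}, IH\'ES, 1963.

\end{thebibliography}
\end{small}

\end{document}
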